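\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\seg}[2]{[\![#1,#2]\!]}

\begin{document}

\title{A second-moment proof of cut-tree inversion for stable trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60C05. Secondary: 05C05, 60G52, 60G55}

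\begin{abstract}
Addario-Berry, Dieuleveut and Goldschmidt showed that an $\alpha$-stable tree,
$\alpha\in(1,2]$, and the cuts which fragment it can almost surely be recovered
from the cut-tree and its routings. Distances are obtained as limits of sums of
powers of subtree masses. We give a short proof of their theorem, including the
explicit formulas. We work under the excursion measure and condition on the
times of the cuts along one path. The pieces of the path are then independent,
with exponential lengths and gamma masses, and the error in the distance formula
is a sum of independent centred terms. At level $n$ its mean square is
$O((2/3)^n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random cutting and its genealogy}

Delete the edges of a finite tree one at a time, in uniformly random order. Each
deletion breaks one component in two, and the family tree of all the components
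seen along the way is called the \emph{cut-tree}. The deletion procedure goes
back to Meir and Moon~\cite{MM}, and the cut-tree to Bertoin~\cite{Ber}.

Both have continuum versions. Aldous and Pitman~\cite{AP} cut the Brownian
continuum random tree at the points of a Poisson process on its skeleton, and
Miermont~\cite{Mi} cut the stable trees of index $\alpha\in(1,2)$ at their
branchpoints. The corresponding cut-trees were constructed by Bertoin and
Miermont~\cite{BM} and by Dieuleveut~\cite{Di}, who found that they are again
Brownian and stable trees, respectively.

\subsection{The reconstruction problem}

A cut-tree forgets where the pieces produced by a cut were joined. In the
Brownian case, Broutin and Wang~\cite{BW} supplied this information at random
and so inverted the transform in distribution. Addario-Berry, Dieuleveut and
Goldschmidt~\cite{ADG} instead retained it, as a family of points of the cut-tree
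called \emph{routings}, and proved that for every $\alpha\in(1,2]$ the transform
can then be inverted almost surely.

Their inverse works as follows. Take the path between two sampled leaves $U_i$
and $U_j$, split it at its first cut, split each piece at its own first cut, and
continue. After $n$ rounds there are $2^n$ pieces, indexed by binary words $b$.
When piece $b$ is created it lies in a fragment of the tree, whose mass $M_b$ can
be read from the cut-tree and the routings. The heart of the theorem is that, for
an explicit constant $c$,
\begin{equation}\label{eq:main}
d_T(U_i,U_j)=c\lim_{n\to\infty}\sum_{|b|=n}M_b^{1-1/\alpha}
\qquad\text{almost surely.}
\end{equation}

The proof in~\cite{ADG} first finds the joint law of the cut-tree and its
routings, and uses the decomposition of a stable tree at a branchpoint to
describe the $M_b$ by Dirichlet variables. It then identifies the law of the
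limit in~\eqref{eq:main} through a fixed-point equation for size-biased
Mittag-Leffler distributions, drawing on the theory of the smoothing
transform~\cite{DL} and an endogeny theorem~\cite{AB}. A further martingale
argument turns equality in law into almost sure equality.

Kortchemski and Th\'evenin~\cite{KT} have since used the theorem to couple two
constructions of the additive coalescent. Broutin, He and Wang~\cite{BHW} have
treated reconstruction for inhomogeneous continuum random trees by a different
method, which does not rely on self-similarity (see also
Section~\ref{sec:remarks}). We know of no proof of~\eqref{eq:main} other than the
original one.

\subsection{Conditioning on the cut times}

We let the total mass of the tree vary, and condition on the times of the cuts
rather than on the masses. Under the excursion measure, the length of the path
from the root to a marked leaf is distributed according to Lebesgue measure, and
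the subtrees and cuts along the path form a Poisson process. A path conditioned to
be uncut at time $t$ therefore has exponential length, and a short calculation
shows that its fragment has gamma mass. A path whose first cut comes at time $t$
falls into two independent paths of this kind. So, given the cut times, the error
at level $n$ in~\eqref{eq:main} is a sum of $2^n$ independent terms. The constant
$c$ centres them, and adding their variances finishes the proof. This replaces all
of the steps listed above, and treats $\alpha=2$ and $\alpha<2$ together.

The spinal decomposition we start from is due to Duquesne and Le
Gall~\cite{DLG05}. We take it in the form given by Abraham and Delmas~\cite{AD},
who used it in studying the cuts that hit the component of the root. The mass
calculation (Lemma~\ref{lem:laws}) also follows from the pruning theory of
Abraham, Delmas and Voisin~\cite{ADV}; we derive it directly. Splitting
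recursively at the earliest point is the Cartesian tree construction of
Vuillemin~\cite{Vu}, and the factor $2/3$ is familiar from R\"osler's analysis of
Quicksort~\cite{Ro}. The routings and the reconstruction formulas belong
to~\cite{ADG}, as do the ideas for recovering the cut times and for passing from
pairs of points to the whole tree. We reprove what we need of these. Our
contribution is the argument of Sections~\ref{sec:split} and~\ref{sec:length}.

\subsection{Outline}

Section~\ref{sec:stable} recalls the stable trees and describes the cuts along a
path. Section~\ref{sec:cut} defines the cut-tree and its routings, and matches
subtrees of the cut-tree with fragments. Section~\ref{sec:recon} proves the
reconstruction theorem, Theorem~\ref{thm:main}, and
Section~\ref{sec:remarks} closes with some remarks.

\section{Stable trees and their spines}\label{sec:stable}

Throughout, $\alpha\in(1,2]$ is fixed and
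\[
\beta=1-\frac1\alpha,\qquad \phi(t)=\alpha t^{\alpha-1},\qquad
c=\frac{\Gamma(\beta)}{\alpha\,\Gamma(2\beta)}.
\]
We write $\bQ[X;E]$ for the integral of $X$ over $E$ with respect to a measure
$\bQ$, and $\seg{x}{y}$ for the path between two points of an $\R$-tree.

\subsection{The trees}

Let $\bN$ be the excursion measure of the L\'evy tree with branching mechanism
$u\mapsto u^\alpha$; see~\cite{DLG02,DLG05}. It is a $\sigma$-finite measure on
compact rooted $\R$-trees equipped with a mass measure $\mu$. The mass measure has
no atoms, has full support and is carried by the leaves. Its total mass $\sigma$
satisfies $\bN[1-e^{-\lambda\sigma}]=\lambda^{1/\alpha}$. The \emph{$\alpha$-stable
tree} $\rT=(T,d_T,\mu)$ is this tree conditioned on $\sigma=1$. For $\alpha=2$ it is
coded by $\sqrt2$ times a normalized Brownian excursion.

The components of the complement of a path which are attached at a given point of
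the path form the \emph{bush} at that point. We use three standard facts. The first
two are in \cite[Section~2 and Theorem~2.2]{DLG09}. The third is
\cite[Theorem~4.5]{DLG05}, as restated in \cite[Theorem~2.1]{AD}.

\begin{thm}\label{thm:standard}
\begin{enumerate}
\item \emph{(Scaling.)} Under $\bN$, given $\sigma=v$, the tree has the law of
$(T,v^\beta d_T,v\mu)$.
\item \emph{(Re-rooting.)} The law of the rooted tree $\rT$ is unchanged if the root
is moved to a point sampled from $\mu$.
\item \emph{(Spinal decomposition.)} Under $\bN(\dd\rT)\mu(\dd y)$, the length $L$ of
the path from the root to $y$ is distributed according to Lebesgue measure on
$(0,\infty)$. Given $L$, the bushes along the path form a Poisson process on
$(0,L)$ with intensity
\[
\dd x\otimes2\bN\quad\text{if }\alpha=2,\qquad\qquad
\dd x\otimes\int_0^\infty\kappa(\dd r)\,\mathbf F_r\quad\text{if }\alpha<2.
\]
Here $\mathbf F_r$ is the law of a Poisson collection of trees of intensity $r\bN$,
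glued at their roots, and $\kappa$ is the measure with
$\int(1-e^{-ur})\kappa(\dd r)=\phi(u)$ for all $u\ge0$.
\end{enumerate}
\end{thm}

\subsection{The cuts}

If $\alpha=2$, let $\Lambda$ be twice the length measure. If $\alpha<2$, let
$\Lambda$ be the atomic measure which gives each branchpoint $x$ the weight
\begin{equation}\label{eq:size}
A(x)=\lim_{\varepsilon\to0}
\frac{\#\{\text{components of }T\setminus\{x\}\text{ reaching further than }
\varepsilon\text{ from }x\}}{\bN(\text{height}>\varepsilon)},
\end{equation}
where $\bN(\text{height}>\varepsilon)=((\alpha-1)\varepsilon)^{-1/(\alpha-1)}$; see
\cite[Theorem~4.7]{DLG05}. This is the local time of $x$ used in~\cite{Mi,ADG}, both
being the corresponding jump of the L\'evy process which codes the tree. For every
$\alpha$, the measure $\Lambda$ does not depend on the root, and it is multiplied by
$v^{1/\alpha}$ when distances are multiplied by $v^\beta$.

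Given the tree, let $\cP$ be a Poisson process on $T\times[0,\infty)$ with intensity
$\Lambda\otimes\dd t$. An element $(p,t)$ of $\cP$ is a \emph{cut} of $p$ at time $t$.
The \emph{fragments} at time $t$ are the components which remain when all points cut
during $[0,t]$ are removed. We add cuts under $\bN$ in the same way, write $\sigma_t$
for the mass of the fragment containing the root at time $t$, and put
\[
g_t(\lambda)=\bN[1-e^{-\lambda\sigma_t}]\le\lambda^{1/\alpha}.
\]
Finally, given $(\rT,\cP)$, let $\rU=(U_k,k\in\N)$ be independent points with law $\mu$.

\subsection{Spines}\label{sec:spines}

Consider an oriented path between two leaves, with its interior identified with
$(0,L)$. Mark each $x\in(0,L)$ which carries a bush or is ever cut with a pair
$(\theta_x,w_x)$. Here $\theta_x\in(0,\infty]$ is the first time $x$ is cut, and
$w_x(t)$ is the mass of the set of points $y$ in the bush at $x$ such that
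$\seg xy\setminus\{x\}$ is uncut at time $t$. (If there is no bush, $w_x=0$.) We call
a marked interval of this kind a \emph{spine}. For a spine $\xi$, set
\[
\theta(\xi)=\inf_x\theta_x,\qquad W_t(\xi)=\sum_xw_x(t).
\]

Let $\bQ$ be the distribution of the spine from the root to $y$ under
$\bN(\dd\rT)\mu(\dd y)$. Cuts in disjoint parts of the tree are independent, so
Theorem~\ref{thm:standard}(3) and the marking theorem for Poisson processes give
\begin{equation}\label{eq:Q}
\bQ=\int_0^\infty\bP_h\,\dd h,
\end{equation}
where under $\bP_h$ the length is $h$ and the marks form a Poisson process with
intensity $\dd x\otimes\eta(\dd\theta,\dd w)$. The measure $\eta$ does not depend on
$h$, and for $\lambda\ge0$ it satisfies
\begin{equation}\label{eq:eta}
\eta\big[1-\mathbf 1_{\{\theta>t\}}e^{-\lambda w(t)}\big]=\phi(t+g_t(\lambda)).
\end{equation}
Indeed, if $\alpha=2$, the cuts on the path contribute $2t$ and the bushes contribute
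$2g_t(\lambda)$. If $\alpha<2$, the base of a bush with law $\mathbf F_r$ has weight
$r$, by~\eqref{eq:size} and the law of large numbers for a Poisson process. It is
thus uncut at time $t$ with probability $e^{-rt}$, while independently
$e^{-\lambda w(t)}$ has mean $e^{-rg_t(\lambda)}$. Integrating
$1-e^{-r(t+g_t(\lambda))}$ against $\kappa$ gives~\eqref{eq:eta}.

Taking $\lambda=0$ shows that $\eta(\theta\le t)=\phi(t)$, and hence that
$\bQ(\theta>t)=1/\phi(t)$. For $t>0$ we may therefore define a probability measure
\[
\bQ_t=\bQ(\,\cdot\mid\theta>t).
\]

\begin{lem}\label{lem:laws}
For $h,t>0$ and $\lambda\ge0$,
\begin{equation}\label{eq:laplace}
\bP_h[e^{-\lambda W_t};\theta>t]=\exp\big(-\alpha h(t^\alpha+\lambda)^\beta\big).
\end{equation}
Consequently, under $\bQ_t$, the length $L$ is exponential with rate $\phi(t)$, and
$W_t$ is gamma with shape $\beta$ and rate $t^\alpha$.
\end{lem}

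\begin{proof}
By~\eqref{eq:eta}, the left side of~\eqref{eq:laplace} is
$\exp(-h\phi(t+g_t(\lambda)))$. Under $\bN(\dd\rT)\mu(\dd y)$, the event $\theta>t$
says that $y$ is in the fragment of the root at time $t$, and on this event
$W_t=\sigma_t$. So for $\lambda>0$,
\[
g_t'(\lambda)=\bN[\sigma_te^{-\lambda\sigma_t}]
=\bQ[e^{-\lambda W_t};\theta>t]=\frac1{\phi(t+g_t(\lambda))}.
\]
In other words, $\lambda\mapsto(t+g_t(\lambda))^\alpha$ has derivative $1$. As
$g_t(0+)=0$, it equals $t^\alpha+\lambda$, which proves~\eqref{eq:laplace}. Setting
$\lambda=0$ gives the law of $L$, and integrating over $h$ gives
$\bQ_t[e^{-\lambda W_t}]=(1+\lambda t^{-\alpha})^{-\beta}$.
\end{proof}

For $i\ne j$, let $\xi^{ij}$ be the spine from $U_i$ to $U_j$ in $\rT$. By
Theorem~\ref{thm:standard}(1) and~(2), $\bQ$ is a mixture over $v$ of the laws of
$\xi^{ij}$ with lengths, masses and times multiplied by $v^\beta$, $v$ and
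$v^{-1/\alpha}$, respectively. This gives a \emph{transfer principle}: a property of
spines which is invariant under these rescalings, and holds $\bQ$-almost everywhere,
holds almost surely for every $\xi^{ij}$.

\begin{lem}\label{lem:regular}
Almost surely, the following hold for all $i\ne j$ and all non-empty open arcs
$I\subset\seg{U_i}{U_j}$.
\begin{enumerate}
\item Only finitely many points of $I$ are cut by any given time, and exactly one
point of $I$ is cut first.
\item If $I$ is uncut at time $t$, then the fragment containing it at that time has
positive mass and contains some $U_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Under $\bP_h$, the pairs $(x,\theta_x)$ with $\theta_x<\infty$ are Poisson with
intensity $\dd x\,\dd\phi(t)$. Since $\phi$ is finite, continuous and unbounded, (1)
holds for this process. Letting $\lambda\to\infty$ in~\eqref{eq:laplace} shows that,
almost surely, $\theta(I)>t$ implies $W_t(I)>0$. This holds at once for all rational
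$t$ and all $I$ with rational endpoints, and so for all $t$ and $I$ by monotonicity.
Both properties transfer to $\xi^{ij}$. Lastly, there are countably many fragments of
positive mass at rational times, and almost surely each contains some $U_k$. Apply
this at a rational time in $(t,\theta(I))$.
\end{proof}

We write $p(U_i,U_j)$ and $t(U_i,U_j)$ for the location and the time of the first cut
on $\seg{U_i}{U_j}$.

\section{The cut-tree and its routings}\label{sec:cut}

\subsection{Lengths and masses}

Let $\mu_k(t)$ be the mass of the fragment containing $U_k$ at time $t$, which is
positive by Lemma~\ref{lem:regular}, and let $\ell_k(t)=\int_0^t\mu_k(s)\,\dd s$. For
each $k\in\N$ take a segment $\seg\rho k$ of length $\ell_k(\infty)$, and glue
$\seg\rho k$ to $\seg\rho l$ along their initial parts of length
$\ell_k(t(U_k,U_l))$. The completion of the resulting tree is the \emph{cut-tree}
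$(C,d,\rho)$.

It is known from~\cite{BM} for $\alpha=2$, and from~\cite{Di} for $\alpha<2$, that this
construction makes sense: almost surely the lengths are finite, $C$ is compact, and
$\frac1n\sum_{k\le n}\delta_k$ converges weakly to a probability measure $\nu$ with no
atoms. We write $\rC=(C,d,\rho,\nu)$. Nothing else about the law of $\rC$ will be used.

Let $x\wedge y$ denote the most recent common ancestor of $x,y\in C$, and let $C_z$ be
the subtree consisting of $z$ and all points above it. For $y$ strictly above $z$, let
$C_z^y$ consist of $z$ and the component of $C\setminus\{z\}$ containing $y$. Write
$z_k(t)$ for the point of $\seg\rho k$ at distance $\ell_k(t)$ from $\rho$.

\begin{lem}\label{lem:masses}
Almost surely, for all $k\in\N$ and $t>0$,
\[
\nu\big(C^k_{z_k(t)}\big)=\mu_k(t)\qquad\text{and}\qquad
\nu\big(C_{z_k(t)}\big)=\mu_k(t-).
\]
\end{lem}

\begin{proof}
Given $(\rT,\cP,U_k)$, the times $t(U_k,U_l)$, $l\ne k$, are independent with common
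tail function $\mu_k$. The function $f(y)=d(\rho,y\wedge k)$ is continuous on $C$, and
$f(l)=\ell_k(t(U_k,U_l))$. By the law of large numbers, the law of $f$ under $\nu$ is
the conditional law of $\ell_k(t(U_k,U_l))$. Since $\ell_k$ is strictly increasing, the
sets $\{f>\ell_k(t)\}=C^k_{z_k(t)}\setminus\{z_k(t)\}$ and
$\{f\ge\ell_k(t)\}=C_{z_k(t)}$ have masses $\mu_k(t)$ and $\mu_k(t-)$.
\end{proof}

\subsection{Routings}\label{sec:routings}

Removing the first point to be cut from a spine $\xi$ leaves two spines: $\xi_0$ at the
initial end and $\xi_1$ at the terminal end. We orient both towards the removed point
and leave their marks unchanged; in particular, time is not shifted. Iterating defines
a spine $\xi_b$ for every finite binary word $b$, with $\xi_\emptyset=\xi$. Let $L_b$ be
its length, and put
\[
t_{b0}=t_{b1}=\theta(\xi_b),\qquad\qquad
m_b=W_{t_b}(\xi_b)\quad(b\ne\emptyset).
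\]
Thus $t_b$ is the time at which $\xi_b$ is created.

Now take $\xi=\xi^{ij}$, and let $I_b\subset T$ be the open arc underlying $\xi_b$. For
$b\neq\emptyset$, let $T_b$ be the fragment containing $I_b$ at time $t_b$. Each
endpoint of $I_b$ is either a leaf or has been cut by that time, so
\[
\mu(T_b)=m_b .
\]

Each end of each arc $I_b$ has an \emph{image} in $C$, defined as follows. By
Lemma~\ref{lem:regular}, at any time $s$ the points of $I_b$ close enough to that end
lie in one fragment, which contains some $U_k$. The point $z_k(s)$ does not depend on
the choice of $k$. These fragments decrease with $s$, so this point moves upwards in
the compact tree $C$, and the image is its limit as $s\to\infty$.

Let $R^{ij}_{b0}$ and $R^{ij}_{b1}$ be the images of the initial and terminal ends of
$I_b$; in particular $R^{ij}_0=i$ and $R^{ij}_1=j$. The family
$(R^{ij}_b,b\ne\emptyset)$ is the \emph{routing} for $i$ and $j$ of~\cite{ADG}, and $\rR$
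denotes the collection of all routings. Dropping the superscripts, define
\[
M_{be}=\nu\Big(C^{R_{be}}_{R_{b0}\wedge R_{b1}}\Big),\qquad e\in\{0,1\}.
\]
These masses are functions of $(\rC,\N,\rR)$.

\begin{lem}\label{lem:match}
Almost surely, $M_b=m_b$ for all $i\ne j$ and all $b\ne\emptyset$.
\end{lem}

\begin{proof}
Fix a word $b$, let $t=t_{b0}=t_{b1}$ and take $s>t$. Choose $U_k$ and $U_l$ in the
fragments at time $s$ at the initial and terminal ends of $I_b$. Then
$R_{b0}\in C_{z_k(s)}$ and $R_{b1}\in C_{z_l(s)}$. Before time $t$, both $U_k$ and $U_l$
are in the fragment containing $I_b$, while at time $t$ they are in the distinct
fragments $T_{b0}$ and $T_{b1}$. So $k\wedge l=z_k(t)=z_l(t)$, and this point is strictly
below $z_k(s)$ and $z_l(s)$. It follows that $R_{b0}\wedge R_{b1}=z_k(t)$ and, by
Lemma~\ref{lem:masses}, that
$M_{b0}=\nu(C^k_{z_k(t)})=\mu_k(t)=\mu(T_{b0})=m_{b0}$. The same argument applies to
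$M_{b1}$.
\end{proof}

\section{Reconstruction}\label{sec:recon}

\subsection{Splitting a spine at its first cut}\label{sec:split}

\begin{lem}\label{lem:split}
Let $s>0$. Under $\bQ_s$, given $\theta=t$, the spines $\xi_0$ and $\xi_1$ are independent
with law $\bQ_t$.
\end{lem}

\begin{proof}
We use Mecke's formula \cite[Theorem~4.1]{LP}: a Poisson process $\Pi$ with intensity
$\gamma$ satisfies
$\bE\sum_{a\in\Pi}H(a,\Pi\setminus\{a\})=\int\bE H(a,\Pi)\,\gamma(\dd a)$ for $H\ge0$. A
point $x$ with $\theta_x=t$ is the first to be cut exactly when the intervals on both
sides of it are uncut at time $t$. The marks on these intervals are independent, and
their laws are invariant under reversal. Hence, for non-negative measurable $f,F,G$,
\begin{align*}
\bQ[f(\theta)F(\xi_0)G(\xi_1)]
&=\int_0^\infty\!\dd h\int_0^h\!\dd x\int_0^\infty\!\dd\phi(t)\,f(t)\,
\bP_x[F;\theta>t]\,\bP_{h-x}[G;\theta>t]\\
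&=\int_0^\infty\frac{\dd\phi(t)}{\phi(t)^2}\,f(t)\,\bQ_t[F]\,\bQ_t[G],
\end{align*}
where we have used~\eqref{eq:Q} in each of the variables $x$ and $h-x$. Now take $f$ to
vanish on $[0,s]$.
\end{proof}

\subsection{The length of a spine from its masses}\label{sec:length}

\begin{prop}\label{prop:length}
For $\bQ$-almost every spine and every word $a$,
\[
L_a=c\lim_{n\to\infty}\sum_{|b|=n}m_{ab}^\beta .
\]
\end{prop}

\begin{proof}
Since $\theta>0$ almost everywhere, it suffices to work under $\bQ_s$ for an arbitrary
$s>0$. Put $t_\emptyset=s$ and let $\cH_n$ be the $\sigma$-field generated by
$(t_b,|b|\le n)$. We claim that
\begin{equation}\label{eq:indep}
\text{given $\cH_n$, the spines $\xi_b$, $|b|=n$, are independent with laws $\bQ_{t_b}$.}
\end{equation}
This is trivial for $n=0$. Passing from $\cH_n$ to $\cH_{n+1}$ conditions each of these
independent spines on its own first cut time, so Lemma~\ref{lem:split} gives the
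inductive step.

By Lemma~\ref{lem:laws} and the identity $\alpha\beta=\alpha-1$,
\[
\bQ_t[cW_t^\beta]=c\,\frac{\Gamma(2\beta)}{\Gamma(\beta)}\,t^{1-\alpha}
=\frac1{\phi(t)}=\bQ_t[L].
\]
By the same lemma, $\bQ_t[W_t^{2\beta}]$ and $\bQ_t[L^2]$ are both constant multiples of
$t^{2-2\alpha}$. So $\bQ_t[(L-cW_t^\beta)^2]\le K\,\bQ_t[L^2]$, with $K$ depending only
on $\alpha$. In view of~\eqref{eq:indep}, the terms on the right of
\[
L-c\sum_{|b|=n}m_b^\beta=\sum_{|b|=n}\big(L_b-c\,m_b^\beta\big),\qquad n\ge1,
\]
are independent and centred given $\cH_n$, and therefore
\begin{equation}\label{eq:variance}
\bQ_s\bigg[\Big(L-c\sum_{|b|=n}m_b^\beta\Big)^2\bigg]
\le K\,\bQ_s\bigg[\sum_{|b|=n}L_b^2\bigg]
=K\Big(\frac23\Big)^n\bQ_s[L^2].
\end{equation}
For the equality, note that $L_b=L_{b0}+L_{b1}$, where $L_{b0}$ and $L_{b1}$ are
conditionally independent exponentials of the same rate. This gives
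$\bQ_s[L_{b0}^2+L_{b1}^2]=\frac23\bQ_s[L_b^2]$.

The bounds in~\eqref{eq:variance} are summable, so the error tends to zero almost surely.
This proves the case $a=\emptyset$ under every $\bQ_s$. By~\eqref{eq:indep} the law of
$\xi_a$ is a mixture of these measures, and the general case follows.
\end{proof}

\subsection{Recovering the tree and the cuts}

The next two statements are Theorem~14 and Corollary~15 in the 2016 preprint version
of~\cite{ADG}.

\begin{thm}\label{thm:main}
Let $\alpha\in(1,2]$. Almost surely, the following hold for all distinct $i,j\in\N$.
\begin{enumerate}
\item The limits
\[
\delta_e(i,j)=c\lim_{n\to\infty}\sum_{|b|=n}M_{eb}^{1-1/\alpha},\qquad e\in\{0,1\},
\]
exist, and
\[
d_T(U_i,p(U_i,U_j))=\delta_0(i,j),\qquad d_T(U_j,p(U_i,U_j))=\delta_1(i,j).
\]
In particular, $d_T(U_i,U_j)$ is given by~\eqref{eq:main}.
\item The first cut between $U_i$ and $U_j$ falls at the point of $\seg{U_i}{U_j}$ at
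distance $\delta_0(i,j)$ from $U_i$. Its time is
\[
t(U_i,U_j)=\int_{\seg\rho{i\wedge j}}\frac{\dd z}{\nu(C_z)},
\]
where $\dd z$ denotes length measure.
\end{enumerate}
\end{thm}

\begin{proof}
The conclusion of Proposition~\ref{prop:length} is invariant under the rescalings of
Section~\ref{sec:spines}, since they preserve the order of the cuts and multiply both
sides by $v^\beta$. By the transfer principle it holds almost surely for $\xi^{ij}$. For
this spine, $L_0$ and $L_1$ are the distances from $p(U_i,U_j)$ to $U_i$ and $U_j$, and
$m_b=M_b$ by Lemma~\ref{lem:match}. This proves (1) and locates the cut.

For the time, substitute $z=z_i(t)$, so that $\dd z=\mu_i(t)\,\dd t$. By
Lemma~\ref{lem:masses} the integral becomes
\[
\int_0^{t(U_i,U_j)}\frac{\mu_i(t)}{\mu_i(t-)}\,\dd t=t(U_i,U_j),
\]
because the monotone function $\mu_i$ has only countably many jumps.
\end{proof}

Let $\cP^*\subset\cP$ consist of the cuts which remove a point, that is, of the first cut
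at each location.

\begin{cor}\label{cor:main}
Up to isometry, $(\rT,\rU,\cP^*)$ is almost surely a measurable function of
$(\rC,\N,\rR)$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} expresses the distances between the $U_k$ as measurable functions
of $(\rC,\N,\rR)$. The tree $T$ is the completion of $\{U_k,k\in\N\}$, and $\mu$ is the limit
of the empirical measures of $\rU$. The theorem also recovers each cut
$(p(U_k,U_l),t(U_k,U_l))$. These cuts belong to $\cP^*$, so it remains to check that they
exhaust it.

Let $(p,t)\in\cP^*$. As $p$ is not a leaf and $\rU$ is dense, $p$ is interior to some
$\seg{U_i}{U_j}$. By Lemma~\ref{lem:regular}, short open arcs of this path on the two sides
of $p$ are uncut at time $t$, and their fragments contain points $U_k$ and $U_l$. Then $p$ is
the only point of $\seg{U_k}{U_l}$ cut by time $t$, so $(p,t)=(p(U_k,U_l),t(U_k,U_l))$.
\end{proof}

These statements differ in appearance from those of the preprint in two respects. First,
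the constant is printed there as $2\alpha\Gamma(2-\frac1\alpha)/\Gamma(3-\frac2\alpha)$. It is
meant to be the mean of $d_T(U_i,U_j)$, and the normalization stated there is that
$\alpha\,d_T(U_i,U_j)$ has mean
$2\Gamma(2-\frac1\alpha)/\Gamma(3-\frac2\alpha)=\Gamma(\beta)/\Gamma(2\beta)$. The factor $\alpha$
thus belongs in the denominator, which gives our $c$.

Second, the corollary is stated there with $\cP$ in place of $\cP^*$. The two coincide when
$\alpha=2$. When $\alpha<2$, the process $\cP$ keeps hitting branchpoints which have already
been removed. These later hits do not affect $(\rC,\N,\rR)$ and cannot be recovered by any
method. The set of cuts actually reconstructed in~\cite{ADG} is $\cP^*$.

\section{Remarks and a question}\label{sec:remarks}

\begin{enumerate}
\item The proof gives a rate of convergence. If $q>\sqrt{2/3}$, the bounds
in~\eqref{eq:variance} remain summable after multiplication by $q^{-2n}$. By the transfer
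principle, the error at level $n$ in~\eqref{eq:main} is almost surely $o(q^n)$.

\item If only Corollary~\ref{cor:main} is wanted, one can count cuts instead. The time of the
first cut on $I_b$ is the integral of $1/\nu(C_z)$ over $\seg\rho{R_{b0}\wedge R_{b1}}$. So
$(\rC,\N,\rR)$ determines the number $N(t)$ of points of $\seg{U_i}{U_j}$ cut by time $t$, and
$N(t)/\phi(t)\to d_T(U_i,U_j)$ by the law of large numbers for a Poisson process. We understand
counting of this kind to underlie~\cite{BHW}, and claim no credit for it. It does not by itself
give~\eqref{eq:main}.

\item Lemma~\ref{lem:split} makes no use of the special form of $\phi$. The power
$1-1/\alpha$ appears because the mean of $W_t^\beta$ under $\bQ_t$ is proportional to
$1/\phi(t)$. For which other L\'evy trees is there a function of the mass alone which can play
this role, and so yield an analogue of~\eqref{eq:main}?
\end{enumerate}

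\end{document}
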